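\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fl}{\mathfrak l}
\newcommand{\fe}{\mathfrak e}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

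\title[Vector-valued Heisenberg principal series]
{Vector-valued principal series of Hermitian Lie groups induced from Heisenberg parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=MAN$ be the Heisenberg parabolic subgroup of a simple Hermitian Lie group $G$ of rank at least two. We determine all reduction points of $\Ind_P^G(\sigma\otimes e^\nu\otimes 1)$, for every irreducible finite-dimensional representation $\sigma$ of $M$. For unitary $\sigma$ we compute the Lie algebra action and the complementary series. For non-unitary $\sigma$ and $\fg\not\cong\fso(n,2)$ we show that the induced representation is never unitarizable. This extends results of G.~Zhang for trivial $\sigma$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the representations
$I(\sigma,\nu)=\Ind_P^G(\sigma\otimes e^\nu\otimes1)$
of a simple Hermitian Lie group $G$, where $P=MAN$ is the Heisenberg parabolic subgroup and $\sigma$ is an irreducible finite-dimensional representation of $M$. For trivial $\sigma$, Zhang \cite{Z} computed the action of $\fg$ on the $K$-types and derived from it the reduction points and the complementary series. We remove the restriction on $\sigma$.

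Our main result, Theorem \ref{red}, lists the reduction points for all $\sigma$ and all $G$ of rank at least two. For example, if $G$ is $E_{6(-14)}$ or $E_{7(-25)}$, then $I(\sigma,\nu)$ is reducible exactly when its infinitesimal character is integral and the singular roots do not form a system of type $3A_1$. Theorem \ref{action} extends the factorization of the Lie algebra action in \cite[Theorem 3.1]{Z} to unitary $\sigma$. Theorem \ref{unit} decides which irreducible $I(\sigma,\nu)$ are unitarizable, except for non-unitary $\sigma$ when $\fg\cong\fso(n,2)$. We do not treat that case, and we do not list the composition factors at the reduction points.

Induction from characters of $P$ was studied by Howe and Tan \cite{HT} for $U(p,q)$ and by Fujimura \cite{Fu} for $O(p,2)$. Frahm, Weiske and Zhang \cite{FWZ1,FWZ2} analysed the spherical family by the Fourier transform of the Heisenberg group. For non-Hermitian groups, again with one-dimensional $\sigma$, see \cite{Z2,FHWZ,vH}. In the vector-valued setting, rank one is classical, and Lee and Loke \cite{LL} treated bundles over the Shilov boundary for $U(p,q)$. Any single $I(\sigma,\nu)$ can in principle be decomposed by the Kazhdan--Lusztig--Vogan algorithm, but we know of no earlier closed criterion.

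For general $\sigma$ the $K$-types have multiplicities, and the spherical polynomials used in \cite{Z} no longer suffice. For unitary $\sigma$ we use the spectrum generating operator of Branson, \'Olafsson and \O rsted \cite{BOO}, which turns out to be scalar on each $K$-isotypic space. We reach the other $\sigma$ by translation functors. The usual translation principle stays in the closure of one facet, and few facets contain a unitary $\sigma$. The main step is therefore to cross hyperplanes inside the set of singular parameters. The functors that do this are modelled on Vogan's operations for the $\tau$-invariant \cite{V} and on the equivalences of Enright and Shelton \cite{ES}. As in \cite{ER}, we control them on generalized Verma modules.

Section 2 fixes the parameters and recalls translation functors. Section 3 treats unitary $\sigma$, and Section 4 contains the crossing lemmas. In Section 5 we state the classification and prove it for simply laced $\fg^\C$. Section 6 deals with $\fso(n,2)$, $n$ odd, and $\fsp(r,\R)$.

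\subsection*{Notation}
\begin{enumerate}
\item $\fg=\fk+\fp$ is simple Hermitian of rank $r\ge2$, and $G$ is its analytic subgroup in the simply connected complex group. The central element $Z\in\fk$ acts by $\pm i$ on $\fp^\pm$.
\item $e\in\fp^+$ is a minimal tripotent, $\xi=\xi_e\in\fp$ and $H_0=iD(e,e)\in\fk$, as in \cite{Z}.
\item $\fg=\fn_{-2}+\fn_{-1}+(\fm+\R\xi)+\fn_1+\fn_2$ is the grading by $\ad\xi$, and $\rho_\fg=1+\frac12\dim\fn_1$.
\item $L=K\cap M$ and $S=G/P=K/L=Ke$.
\item The invariant form $B=\langle\cdot,\cdot\rangle$ satisfies $B(\xi,\xi)=2$, so long roots have squared length $2$. Also $\N=\{0,1,2,\dots\}$.
\end{enumerate}

\section{Preliminaries}

\subsection{The induced representations}
Let $I(\sigma,\nu)$ be the $(\fg^\C,K)$-module of $K$-finite functions $f:G\to V_\sigma$ with
\[
f(gme^{t\xi}n)=e^{-(\nu+\rho_\fg)t}\sigma(m)^{-1}f(g).
\]
The parameter of \cite{Z} is our $\nu+\rho_\fg$. The element $\exp(\pi H_0/2)$ centralizes $M$ and sends $\xi$ to $-\xi$. Hence $I(\sigma,\nu)$ and $I(\sigma,-\nu)$ have the same character, and so the same composition factors.

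We compare sizes of modules by \emph{Weyl's law}. On sections of a homogeneous bundle of rank $d$ over a homogeneous space $X$ of $K$, the Casimir operator of $K$ has asymptotically $c_X\,d\,R^{\dim X}$ eigenvalues below $R^2$.

\subsection{Parameters}\label{par}
Let $\Delta$ be the root system for a Cartan subalgebra of $(\fm+\R\xi)^\C$, and $W$ its Weyl group. Let $\beta$ be the root of $\fn_2$ and $\Delta_1$ the set of roots of $\fn_1$. The roots of $\fm$ form $\Delta_M=\Delta\cap\beta^\perp$, with Weyl group $W_M$ and half sum $\rho_M$.

Suppose $\fg\ne\fsp(r,\R)$. Then $S$ has no Bruhat cell of dimension one, so $M$ is connected. The pair $(\sigma,\nu)$ is determined by its infinitesimal character $\la$ modulo $W_M$, where $\nu=\langle\la,\beta\rangle$. Here $\la$ lies in the weight lattice plus $\C\beta$, and its \emph{singular system} $\Delta_\la=\Delta\cap\la^\perp$ does not meet $\Delta_M$. We write $I(\la)$ for $I(\sigma,\nu)$, $\ell(\la)$ for its length, and
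\[
d(\la)=\dim\sigma=\mathrm{const}\prod_{\alpha\in\Delta_M^+}|\langle\la,\alpha\rangle|.
\]
Put $I(\la)=0$ if $\Delta_\la$ meets $\Delta_M$. Trivial $\sigma$ corresponds to $\la=\rho_M+\frac\nu2\beta$, which is integral if and only if $\nu\in\rho_\fg+2\Z$.

For integral $\la$ and a long root $\gamma=w^{-1}\beta$ we also write $I(\la,\gamma)=I(w\la)$, and similarly for other objects attached to $\la$. Note that $\ell(\la,-\gamma)=\ell(\la,\gamma)$.

For $\fso(n,2)$ and $\fso^*(2n)$, $n\ge5$, the algebra $\fm$ is $\mathfrak{sl}(2,\R)+\fso(n-2)$ and $\fsu(2)+\fso^*(2n-4)$ respectively. In standard coordinates with $\beta=e_1+e_2$ we write
\[
\la=(x,y;z_1,\dots,z_m),\qquad \cZ=\{|z_1|,\dots,|z_m|\}.
\]
Here $z$ is dominant, $x-y$ is a positive integer and $\nu=x+y$. The parameter is integral if and only if $x-z_1\in\Z$.

For $\fsp(r,\R)$ we have $M=\{\pm1\}\times Sp(r-1,\R)$. The parameters are $\la=(\nu;z_1,\dots,z_{r-1})$, with integers $z_1>\dots>z_{r-1}>0$, and the sign $\epsilon$ by which the first factor acts. Again $\cZ=\{z_i\}$.

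\subsection{Translation functors}
Let $\cM(\la)$ be the generalized Verma module induced from $\sigma^*\otimes e^{-\nu-\rho_\fg}$. Then $\End\cM(\la)=\C$ and $I(\la)=\Phi(\cM(\la))$, where
\[
\Phi(\cM)=\Hom_{(\fg,P)}(\cM,C^\infty(G))_{K\text{-finite}} .
\]
The functor $\Phi$ is additive. It respects the action of the centre of $U(\fg^\C)$ up to the principal anti-automorphism, and $\Phi(\cM\otimes F^*)=\Phi(\cM)\otimes F$ for finite-dimensional $F$. So each translation functor $T$ has a counterpart on the Verma side, denoted by the same letter, with $T\Phi=\Phi T$.

Let $\la-\mu$ be an integral weight. We say that $\mu$ lies in the \emph{facet} of $\la$ if $\la$ and $\mu$ have the same sign ($+$, $-$ or $0$) on each integral coroot. It lies in the \emph{closure} of that facet if some signs are allowed to become $0$. In the latter case there are exact functors $T_\la^\mu$ and $T_\mu^\la$. They are adjoint on both sides and depend only on the $W$-orbit of $(\la,\mu)$. We use the following standard properties; see \cite{J} and \cite[Chapter VII]{KV}.
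\begin{enumerate}
\item[(T1)] $T_\la^\mu\cM(\la)=\cM(\mu)$. The functor $T_\la^\mu$ sends an irreducible $(\fg^\C,K)$-module to an irreducible module or to zero. Two inequivalent irreducible modules never have the same non-zero image. Thus $\ell(\mu)\le\ell(\la)$, and $\ell$ is constant on facets.
\item[(T2)] If $\cM(\mu)\neq0$, then $T_\mu^\la\cM(\mu)$ has a filtration with layers $\cM(w\la)$, $w\in W_\mu/W_\la$, where $W_\mu$ and $W_\la$ are the stabilizers.
\end{enumerate}
For $\fsp(r,\R)$ the same holds, with $\epsilon$ multiplied by $(-1)^k$ when $\nu$ is shifted by $k$.

\section{Lie algebra action for unitary $\sigma$}

In this section $\sigma$ is unitary. It is then trivial on $\fm\cap\fp$ and irreducible under $L$. The central element $Z-\frac12H_0$ of $\fl$ acts on $V_\sigma$ by a scalar $il_\sigma$. For a $K$-type $\tau$ with highest weight $\mu_\tau$, on which $Z$ acts by $il_\tau$, put
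\[
\Omega(\tau)=|\mu_\tau+\rho_K|^2-(l_\tau-l_\sigma)^2 .
\]
Let $P_\tau$ be the isotypic projection. For $X\in\fp$ let $\omega_X$ denote multiplication by the function $\omega_X(k)=\frac12B(\Ad(k^{-1})X,\xi)$ on $S$.

\begin{theorem}\label{action}
In the compact picture of $I(\sigma,\nu)$,
\[
P_{\tau'}\pi_\nu(X)P_\tau=\bigl(\nu+\Omega(\tau')-\Omega(\tau)\bigr)P_{\tau'}\omega_XP_\tau,\qquad X\in\fp .
\]
\end{theorem}

\begin{proof}
Choose a $(-B)$-orthonormal basis $U_a$ of the orthogonal complement of $\fl$ in $\fk$, with $(\ad\xi)^2U_a=j_a^2U_a$ and $j_a\in\{1,2\}$. The only vector with $j_a=2$ is $H_0/\sqrt2$. The vectors $U_a'=j_a^{-1}[\xi,U_a]\in\fp$ are orthonormal, and $U_a+U_a'\in\fn$. For $Y=\Ad(k^{-1})X$ we therefore have
\[
Y\equiv\omega_X(k)\xi-\sum_aB(Y,U_a')U_a\pmod{\fn+\fm\cap\fp}.
\]
Right differentiation gives $U_a\omega_X=-\frac12j_aB(Y,U'_a)$. Hence
\[
\pi_\nu(X)f=(\nu+\rho_\fg)\omega_Xf-2\sum_aj_a^{-1}(U_a\omega_X)(U_af).
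\]

Put $\Omega=-\sum j_a^{-1}U_a^2$. The symmetric operator $\sum j_a^{-1}(\ad U_a)^2$ on $\fp$ commutes with $L$ and $Z$, so it is scalar on the plane $\fp^L=\R\xi_e+\R\xi_{ie}$. Pairing with $\xi$ shows that the scalar is $-\frac12\sum j_a=-\rho_\fg$. So the function $\omega_X$ is an eigenfunction of $\Omega$ with eigenvalue $\rho_\fg$. We obtain the identity of \cite{BOO},
\[
\pi_\nu(X)=\nu\omega_X+[\Omega,\omega_X].
\]
Finally $\Omega=\mathrm{Cas}_K-\mathrm{Cas}_L+\frac14H_0^2$, and right differentiation by $\frac12H_0$ is $-i(l_\tau-l_\sigma)$ on the $\tau$-isotypic space. There $\Omega$ equals $\Omega(\tau)$ plus a constant independent of $\tau$.
\end{proof}

Call $\tau,\tau'$ \emph{adjacent} if $P_{\tau'}\omega_XP_\tau\ne0$ for some $X$. This relation is symmetric. Let $C(\sigma)$ be the discrete set of numbers $|\Omega(\tau')-\Omega(\tau)|$ for adjacent pairs, and put $\delta(\sigma)=\min C(\sigma)$.

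\begin{corollary}\label{first}
$I(\sigma,\nu)$ is reducible if and only if $\nu\in\pm C(\sigma)$. For real $\nu$ it is irreducible and unitarizable if and only if $|\nu|<\delta(\sigma)$.
\end{corollary}

\begin{proof}
If $\nu\notin\pm C(\sigma)$, every submodule is stable under all $\omega_X$, and these functions separate the points of $S$. The values of a non-zero submodule at the base point fill $V_\sigma$, by $L$-irreducibility. By the Stone--Weierstrass theorem the submodule is dense, so it is all of $I(\sigma,\nu)$.

On an interval of irreducibility around $0$, the Knapp--Stein operators give a continuous family of non-degenerate invariant Hermitian forms. The form at $0$ is the $L^2$-product, so all of them are positive; see \cite[Chapter XVI]{Kn}.

Conversely, let $\nu$ be real and $I(\sigma,\nu)$ irreducible. There is an isomorphism $A:I(\sigma,\nu)\to I(\sigma,-\nu)$. For adjacent $\tau,\tau'$ choose $Q=P_{\tau'}\omega_XP_\tau\neq0$ and put $c=\Omega(\tau')-\Omega(\tau)$. Then
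\[
(c+\nu)AQ=(c-\nu)QA .
\]
This excludes $|\nu|=|c|\ne0$. If $|\nu|>|c|$, it shows that $A$ has two eigenvalues with negative quotient, so the module is not unitarizable. In particular, if $c=0$ there is no complementary series, and then $I(\sigma,0)$ is reducible by the preceding paragraph.
\end{proof}

The next lemma collects the cases from which we shall translate. Put $\delta_0=3$, $n-3$, $5$, $7$ for $\fso^*(2n)$, $\fso(n,2)$, $\fe_{6(-14)}$, $\fe_{7(-25)}$ respectively.

\begin{lemma}\label{base}
\begin{enumerate}
\item For these four algebras, $I(1,\nu)$ is reducible if and only if $\pm\nu\in\delta_0+2\N$, and then $\la$ is integral. For $\fsu(p,q)$ and $\dim\sigma=1$, $I(\la)$ is reducible if and only if $\la$ is integral.
\item $I(\la)$ is irreducible in each of the following cases:
\begin{enumerate}
\item $\fso(n,2)$, $n$ even, $x=y+1$, $y>0$ and $x,y\in\cZ$;
\item $\fso(n,2)$, $n$ odd, $(x,y)=(1,0)$ and $z_i\in\Z$;
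\item $\fso^*(2n)$, $y=0$ and $z=(n-3,\dots,1,0)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite[Theorem 3.1]{Z}, $C(1)$ consists of the numbers $\mu_1+\mu_2+\rho_\fg$ and $\mu_1-\mu_2+\delta_0$, where $\mu_1\ge\mu_2\ge0$ are integers of equal parity. Moreover $\rho_\fg-\delta_0\in2\N$. (The resulting bound agrees with \cite[Theorem 4.1]{FWZ1}. The list in Section 4 of the arXiv version of \cite{Z} has other values in some cases.) For $\fsu(p,q)$, $p,q\ge2$, see \cite[Section 4]{HT}.

(2) For $\fso(n,2)$ let $(t_1,\dots,t_{m+1})$ be the infinitesimal character of the $\fso(n)$-part of $\tau$. Then $\Omega(\tau)=\sum t_i^2$. Adjacent types differ in at most one $t_i$, and by $1$.

In case (a), $\nu=x^2-y^2$. Reducibility would require that some $|t_i|$ takes both values $y=|z_{p+1}|$ and $x=z_p$. The branching rules give $|z_i|<|t_i|<z_{i-2}$, where bounds with indices out of range are omitted. The value $y$ forces $i\ge p+2$, and the value $x$ forces $i<p+2$, which is impossible.

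In case (b) all $t_i$ are positive integers. So $C(\sigma)\subset\{0\}\cup[3,\infty)$, whereas $\nu=1$.

In case (c), $\sigma=S^k\C^2$ and $\nu=k+1$. The $K$-types have highest weights $(a,b,0,\dots,0,-c,-d)$, and their $U(n-2)$-fixed vectors form the $U(2)$-module $(a,b)\otimes(-c,-d)$. Put $p=a-b$, $q=d-c$ and $t=a+b+c+d$. Then $|p-q|\le k\le p+q\le t$, and
\[
\Omega(\tau)=\tfrac12p(p+2)+\tfrac12q(q+2)+\tfrac14t^2+(n-2)t+\mathrm{const}.
\]
Up to reversal, an adjacent type has $(p+1,q-1,t)$, $(p+1,q+1,t)$ or $(p,q,t+2)$. The corresponding differences are $|p-q+1|\le k-1$, $p+q+3\ge k+3$ and $t+2n-3>k+1$. None equals $\nu$.
\end{proof}

\section{Translation between singular parameters}

From now on $\sigma$ is arbitrary. If $T$ is a composite of translation functors, $T'$ denotes its two-sided adjoint.

\begin{lemma}\label{adj}
Suppose $T\cM(\la)=\cM(\mu)\ne0$.
\begin{enumerate}
\item If $T'\cM(\mu)=\cM(\la)$, then $\ell(\la)=\ell(\mu)$.
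\item Suppose that $T'\cM(\mu)$ has exactly two layers $\cM(\la)$, $\cM(\la^*)$, that $T\cM(\la^*)=\cM(\mu)$, and that there is no non-zero homomorphism between the two layers. Then $\ell(\la)\le\ell(\mu)$. If also $I(\la)\cong I(\la^*)$, then $I(\mu)$ is reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2), adjunction gives a non-zero map from the quotient layer to $T'\cM(\mu)$. Its image does not lie in the other layer, so $T'\cM(\mu)=\cM(\la)\oplus\cM(\la^*)$.

In both cases the adjunction maps $\cM(\la)\to T'T\cM(\la)\to\cM(\la)$ are non-zero and pass through the summand $\cM(\la)$. Their composite is thus a non-zero scalar. Applying $\Phi$, we see that the natural transformation $\mathrm{id}\to T'T\to\mathrm{id}$ is a non-zero scalar on $I(\la)$, hence on each subquotient. So $T$ kills no composition factor, and $\ell(\la)\le\ell(\mu)$. In (1), symmetry gives equality. For the last assertion, note that
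$\End I(\mu)=\Hom(I(\la),I(\la)\oplus I(\la^*))$
has dimension at least two.
\end{proof}

\begin{lemma}\label{nohom}
Let $\fg\ne\fsu(p,q),\fsp(r,\R)$ and $\la_\pm=\rho_M\pm\frac12\beta$. Then $I(\la_+)\cong I(\la_-)$ is irreducible, and there is no non-zero homomorphism between $\cM(\la_+)$ and $\cM(\la_-)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{base}(1). Comparing $\xi$-weights, a homomorphism must go from $\cM(\la_+)$ to $\cM(\la_-)$, and it is given by an $M$-invariant in $S^2(\fn_{-1})\oplus\fn_{-2}$. The module $\fn_{-1}^\C$ is irreducible and symplectic, so this invariant lies in $\fn_{-2}$. As $[\fn_1,\fn_{-2}]=\fn_{-1}$, it does not give a singular vector.
\end{proof}

Let $\la$ be integral, $\Sigma=\Delta_\la$, and let $E=\Sigma^\perp$ in the real span of $\Delta$. The other roots cut $E$ into open cones, and the integral points of each cone form a facet. For a hyperplane $H=E\cap\alpha^\perp$ put $\Sigma_H=\Delta\cap H^\perp$. Let $\gamma$ be a long root with $I(\la,\gamma)\neq0$. We call $H$ \emph{removable} for $\gamma$ if the following two conditions hold:
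\begin{itemize}
\item $\Sigma_H$ arises from $\Sigma$ by enlarging one component $A_j$ of long roots to $A_{j+1}$, with $j=1$ or $2$;
\item if $j=1$, then $\gamma$ does not lie in this $A_2$.
\end{itemize}
When no root is mentioned, $\gamma=\beta$.

\begin{lemma}\label{cross}
Let $\la,\la'$ be integral points of adjacent cones of $E$, separated by a hyperplane $H$ that is removable for $\gamma$. Then $\ell(\la,\gamma)=\ell(\la',\gamma)$. Moreover $I(\la',\gamma)=TI(\la,\gamma)$ for an exact functor $T$ independent of $\gamma$.
\end{lemma}

\begin{proof}
Work near a generic point of the common wall, and display only the $j+2$ coordinates of $A_{j+1}$. We may assume that the two facets are those of $(a,\dots,a,b)$ and $(b,\dots,b,a)$, with $a>b$. Take $\la^0$ in the facet of $(a,c,\dots,c,b)$, where $a>c>b$. Let $\la''$ be the conjugate of $\la'$ in the facet of $(a,b,\dots,b)$, and put $T=T_{\la^0}^{\la''}T_\la^{\la^0}$. By (T1) and (T2), the layers of $T\cM(\la,\gamma)$ are obtained by moving the large entry of $\la''$ to one of the first $j+1$ places.

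Exactly one pair $\pm\alpha$ in $A_{j+1}$ is orthogonal to $\gamma$. For $j=1$ this holds because the products of $\gamma$ with the roots of $A_2$ lie in $\{0,\pm1\}$ and are not all zero. For $j=2$ the same observation forces $\gamma\in A_2$, and the claim follows. Since $\alpha\notin\Sigma$, we have $\pm\alpha=e_i-e_{j+2}$ for one $i$.

Only the layer with the large entry in place $i$ is non-zero. The reflection $s_\alpha$ fixes $\gamma$ and carries its parameter to $\la'$. Thus $T\cM(\la,\gamma)=\cM(\la',\gamma)$. The same argument applies to $T'$, and Lemma \ref{adj}(1) finishes the proof.
\end{proof}

\begin{lemma}\label{comp}
Let $\mu$ lie in the closure of the facet of $\la$, with $I(\mu)\ne0$, and let $w\in W_\mu$. Suppose $I(\la)$ is irreducible. Then for every $\la_1$ in the facet of $\la$, the module $I(\la_1)$ is a composition factor of $I(w\la_1)$, and $d(\la_1)\le d(w\la_1)$.
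\end{lemma}

\begin{proof}
Both modules translate to $I(\mu)$. Apply (T1) and Weyl's law.
\end{proof}

\begin{lemma}\label{sph}
Let $\fg=\fso(n,2)$, $n\geq5$. Suppose that $\sigma$ is trivial on $\fso(n-2)$, that $x-y$ is odd, and that $x-z_1$ is a positive integer. Then $I(\la)$ is reducible.
\end{lemma}

\begin{proof}
Here $\sigma$ has an $L$-fixed vector. So the irreducible spherical module $J$ with parameter $(x,y)$ is a composition factor of $I(\la)$. Since $x\in\frac{n-2}2+\N$, the spherical principal series of $\fso(n-1,1)$ with parameter $x$ has a finite-dimensional spherical quotient. By induction in stages with parameter $(y,x)$, the module $J$ also occurs in the sections of a bundle of finite rank over the Shilov boundary. That boundary has dimension $n<2n-3=\dim S$. By Weyl's law $J\ne I(\la)$.
\end{proof}

\section{Reduction points and complementary series}

\subsection{Reduction points}

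\begin{theorem}\label{red}
Let $\sigma$ be any irreducible finite-dimensional representation of $M$. Assume, without loss of generality, that $\operatorname{Re}\nu\ge0$. In the notation of Section \ref{par}, $I(\sigma,\nu)$ is reducible exactly in the following cases.
\begin{enumerate}
\item $\fsu(p,q)$, $p,q\ge2$: $\la$ is integral.
\item $\fe_{6(-14)}$, $\fe_{7(-25)}$: $\la$ is integral and $\Delta_\la$ is not of type $3A_1$.
\item $\fso^*(2n)$, $n\ge5$: $\la$ is integral, except when $y=z_m=0$ and $x\in\cZ\cup(z_1,\infty)$.
\item $\fso(n,2)$, $n\ge6$ even: $\la$ is integral, except when $x,y\in\cZ$.
\item $\fso(n,2)$, $n\ge5$ odd:
\begin{enumerate}
\item $x-z_1\in\frac12+\Z$ and $y<0$; or
\item $\la$ is integral, except when $x,|y|\in\cZ$, or when $y=0$ and $x\in\cZ\cup(0,z_m)$.
\end{enumerate}
\item $\fsp(r,\R)$, $r\ge2$: $\nu\in\N\setminus\cZ$, and either $\nu<z_1$ or $\epsilon=(-1)^{\nu-r}$.
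\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1)--(4) here, and (5), (6) in Section 6. So $\Delta$ is simply laced.

\emph{Step 1: non-integral parameters, and $\fsu(p,q)$.}
The numbers $\langle\la,\alpha\rangle$, $\alpha\in\Delta_1$, are congruent modulo $\Z$. If $\la$ is not integral, its integral roots therefore lie in $\Delta_M\cup\{\pm\beta\}$. Taking $\la$ dominant for $\fm$, it then lies in the closure of the facet of a non-integral parameter $\rho_M+s\beta$ with $\operatorname{Re}s$ large. By Lemma \ref{base}(1) and (T1), $I(\la)$ is irreducible.

From now on $\la$ is integral. For $\fsu(p,q)$, apply to its coordinates a weakly increasing integer-valued map that makes the $p+q-2$ coordinates of $\Delta_M$ consecutive. This gives a point in the closure of the facet with $\dim\sigma=1$. Lemma \ref{base}(1) and (T1) prove (1).

\emph{Step 2: the singular systems in types $D$ and $E$.}
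Two singular roots in $\Delta_1$ cannot have product $1$, since their difference would lie in $\Delta_M$. If their product is $-1$, their sum is $\beta$. If $\beta$ and $\alpha\in\Delta_1$ are singular, then so is $\beta-\alpha$, and any other root of $\Delta_1$ has product $1$ with $\alpha$ or with $\beta-\alpha$. Four orthogonal roots in $\Delta_1$ have sum $2\beta$. Hence $\Sigma=\Delta_\la$ is one of
\[
\emptyset,\qquad\{\pm\beta\},\qquad A_2\ni\beta,\qquad kA_1\subset\pm\Delta_1\quad(k=1,2,3).
\]

The group $W_M$ is transitive on $\Delta_1$ and on its orthogonal triples, and in type $E$ also on its orthogonal pairs. In type $D$ this is clear in coordinates. For $E_6$, $\Delta_1$ is the set of $3$-subsets of six letters, orthogonal when they share exactly one letter. For $E_7$ it is the set of half-spin weights of $D_6$, orthogonal when they differ in four signs. Transitivity follows from these descriptions. They also show that $\la_+=\rho_M+\frac12\beta$ is integral of type $3A_1$.

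\emph{Step 3: type $3A_1$ is irreducible.}
Let $\Sigma\cap\Delta_1=\{\alpha_1,\alpha_2,\alpha_3\}$. A root having product $1$ with each $\alpha_i$ is $\frac12\sum\alpha_i+u$, with $u\in E$ and $|u|^2=\frac12$. Products of roots are integers, so $u$ is unique up to sign. The roots orthogonal to no $\alpha_i$ thus form the set $\pm W_\la\beta$.

A hyperplane $H\subset E$ has $\Sigma_H$ of type $A_2+2A_1$, $4A_1$, $A_3+A_1$ or $D_4$. In the first case it is removable. In the others, the longest element $w$ of the Weyl group of $\Sigma_H$ preserves $\Sigma$ and acts on $E$ as the reflection in $H$. Then $w^{-1}\beta\in\pm W_\la\beta$, so $\ell(w\la)=\ell(\la)$. Hence $\ell$ takes the same value on all cones of $E$. By Step 2 and Lemma \ref{nohom}, this value is $\ell(\la_+)=1$.

\emph{Step 4: type $A_2$ is reducible.}
Now $\Sigma_H$ is $A_3$, and $H$ is removable, or it is $A_2+A_1$, and $H$ is the mirror of a reflection in $W_M$. By Step 2 it suffices to find one reducible example.

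Choose simple roots for which $\la_+$ is dominant, and let $\alpha_1,\alpha_2,\alpha_3$ be the singular ones. Since $\langle\la_+,\beta\rangle=1$, the root $\beta$ is $W_{\la_+}$-conjugate to a simple root $\alpha_0$. This root is joined to all three $\alpha_i$. Thus $\cM(\la_\pm)=\cM(\la_+,\pm\alpha_0)$. Take dominant $\la^0$ and $\mu$ with singular simple roots $\{\alpha_1\}$ and $\{\alpha_0,\alpha_1\}$, and put $T=T_{\la^0}^\mu T_{\la_+}^{\la^0}$.

The layers of $T\cM(\la_\pm)$ are $\cM(\mu,\pm w\alpha_0)$ with $w\in\langle s_{\alpha_2},s_{\alpha_3}\rangle$. By Step 2 only $w=1$ survives, so $T\cM(\la_\pm)=\cM(\mu,\alpha_0)$. The layers of $T'\cM(\mu,\alpha_0)$ are $\cM(\la_+,\gamma)$ with $\gamma=\alpha_0,-\alpha_0,\alpha_1$. The last is zero, as $\alpha_1\perp\alpha_2$. By Lemmas \ref{adj}(2) and \ref{nohom}, $I(\mu,\alpha_0)$ is reducible.

\emph{Step 5: type $2A_1$, lower positions.}
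Let $\Sigma\cap\Delta_1=\{\alpha,\alpha'\}$. The roots having product $1$ with both are $\frac12(\alpha+\alpha')\pm u_i$, $1\le i\le h$, where the $u_i\in E$ are unit vectors. By integrality of products the $u_i$ are orthogonal, and the $u_i\pm u_k$, $i\neq k$, are roots. Arrange that $t_i=\langle\la,u_i\rangle$ satisfy
\begin{equation}\label{cone}
t_1>\dots>t_h>0,
\end{equation}
and put $\gamma_i=\frac12(\alpha+\alpha')+u_i$. Since $\nu>0$, we have $\beta=\gamma_i$ for some $i$. We call $i$ the \emph{position} of $\la$.

Let $H$ be a hyperplane meeting the open cone \eqref{cone}. The system $\Sigma_H$ is not $A_3$, since then $H$ would be some $t_k=0$. A root orthogonal to $\Sigma$ is either of the form $\pm u_k\pm u_{k'}$ or orthogonal to all $u_k$. So $H$ is removable for all $\gamma_k$, or it is the mirror of a reflection fixing all $\gamma_k$. Hence each $\ell(\la,\gamma_k)$ takes the same value on all facets open in \eqref{cone}.

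We claim that positions $i\ge2$ are reducible. Suppose not. Lemma \ref{comp}, applied at the wall $t_{i-1}=t_i$, shows that $I(\la,\gamma_i)$ is a composition factor of $I(\la,\gamma_{i-1})$ next to that wall. By Lemma \ref{cross} this persists throughout \eqref{cone}. By Weyl's law and homogeneity,
\[
d(\la,\gamma_i)\le d(\la,\gamma_{i-1})\quad\text{on the whole cone \eqref{cone}.}
\]
The order of vanishing of $d(\cdot,\gamma)$ along a wall $H$ is the number of positive roots of $\Sigma_H$ orthogonal to $\gamma$. If $i<h$, the two sides vanish along $t_i=t_{i+1}$ to orders $0$ and $1$. If $i=h$, they vanish along $t_h=0$, where $\Sigma_H=A_3$, to orders $1$ and $2$. Both contradict the inequality.

\emph{Step 6: type $2A_1$, first position.}
In type $E$ consider $\rho_M+\frac12\delta_0\beta$. The descriptions in Step 2 show that it has type $2A_1$, with $t=(5,2,1)$ for $E_6$ and $t=(7,4,3,1)$ for $E_7$. So it is in position $1$, and it is reducible by Lemma \ref{base}(1). By transitivity on orthogonal pairs, all of type $2A_1$ is reducible in type $E$.

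In type $D$ there are two kinds of parameters of type $2A_1$.

(i) $x,|y|\in\cZ$ and $x>|y|>0$. Here $t=(x+|y|,x-|y|)$, so position $1$ means $y>0$. Moving inside \eqref{cone}, we may assume $x=y+1$. For $\fso(n,2)$ the module is then irreducible by Lemma \ref{base}(2a). For $\fso^*(2n)$ we may further assume $\la=(2,1;n-3,\dots,0)$, which is reducible by Lemma \ref{base}(1).

(ii) $y=z_m=0$ and $x\notin\cZ$. Here the $t_i$ are $x,z_1,\dots,z_{m-1}$ in some order, so position $1$ means $x>z_1$. This is a single facet. It is reducible for $\fso(n,2)$ by Lemma \ref{sph}, and irreducible for $\fso^*(2n)$ by Lemma \ref{base}(2c).

In type $D$, the type $3A_1$ means $y=z_m=0$ and $x\in\cZ$. So the irreducible modules found so far are exactly the exceptions in (2)--(4).

\emph{Step 7: all remaining types are reducible.}
If $\Sigma=\{\pm\beta\}$, then $\beta$ is simple for a suitable positive system making $\la$ dominant. Adding a neighbouring simple root gives a facet of type $A_2$ in the closure. Now use (T1).

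Let $\Sigma=A_1\subset\pm\Delta_1$. A hyperplane of $E$ is removable, or a mirror of $W_M$, or it carries non-zero modules of type $2A_1$ or $A_2$. The hyperplane $\nu=0$ is of the third sort. Follow a generic path until it first meets a hyperplane of that sort. By Lemma \ref{cross} and (T1), $I(\la)$ is reducible if the module reached is reducible. This settles type $E$.

In type $D$ write $\la=(u,v;z)$ with $u=z_i>0$, up to $W_M$ and $s_\beta$. We may take the coordinates generic in their cone. If $v<0$, move $u=z_i$ to $-v$, which has type $A_2$. If $v>0$, move $u=z_i$ to $0$, which is of kind (ii). The module reached is reducible unless $\fg=\fso^*(2n)$ and $v$ exceeds all $|z_k|$, $k\ne i$. In that case decrease $v$ to the largest of these numbers instead. This reaches kind (i), which is reducible for $\fso^*(2n)$.

Finally, if $\Sigma=\emptyset$, the facet has a wall $\alpha^\perp$ with $\alpha\notin\Delta_M$, and (T1) applies again.
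\end{proof}

\subsection{Complementary series}

\begin{theorem}\label{unit}
\begin{enumerate}
\item Let $\sigma$ be unitary. An irreducible $I(\sigma,\nu)$ is unitarizable if and only if $\nu\in i\R$ or $-\delta(\sigma)<\nu<\delta(\sigma)$, where
\[
\delta(\sigma)=\begin{cases}
0\text{ or }1,&\fsu(p,q),\ \text{as $\la|_{\nu=0}$ is integral or not},\\
3,\ 0,\ 1,&\fso^*(2n),\ \sigma=S^k\C^2,\ \text{for $k=0$, $k$ odd, $k>0$ even},\\
2t,&\fso(n,2),\ n\text{ odd},\\
\max(1,2t-1),&\fso(n,2),\ n\text{ even},\ z_i\in\Z,\\
0,&\fso(n,2),\ n\text{ even},\ z_i\notin\Z,\\
0,&\fsp(r,\R),\\
5,\ 7,&\fe_{6(-14)},\ \fe_{7(-25)}.
\end{cases}
\]
Here $n\ge5$, and $t$ is the number of zero entries in the highest weight of $\sigma|_{\fso(n-2)}$.
\item Suppose that $\sigma$ is not unitary and that $\fg$ is not isomorphic to any $\fso(n,2)$, $n\geq3$. Then $I(\sigma,\nu)$ is not unitarizable for any $\nu$.
\end{enumerate}
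\end{theorem}

\begin{proof}
(1) Unitarity forces the Casimir eigenvalue, and hence $\nu^2$, to be real. Apply Corollary \ref{first}. It shows that $\delta(\sigma)$ is the least non-negative reduction point, which is read off from Theorem \ref{red}.

(2) We use Heisenberg group Fourier analysis, as in \cite{FWZ1}. Realize the representations $\varpi_s$, $s>0$, of $\bar N$ on one Fock space, with subspace of polynomials $\cF$. The algebra $\fm$ acts on $\cF$ by the oscillator representation $\mathrm{osc}$. For $Y\in\fm$ we have $s\,\mathrm{osc}(Y)=i\varpi_s(q_Y)$, with $q_Y$ a real symmetrized quadratic element of $U(\bar\fn)$. Consider the functions
\[
f(\bar n)=\int\chi(s)\langle\varpi_s(\bar n)v,w\rangle\,u\,ds,
\]
with $\chi\in C_c^\infty(0,\infty)$, $v,w\in\cF$ and $u\in V_\sigma$. They are Schwartz functions on $\bar N$, so they define smooth vectors of the induced representation.

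Suppose $I(\sigma,\nu)$ is unitarizable. By the Casselman--Wallach theorem the inner product extends to smooth vectors. The action of $Y\in\fm$ on $f$ is the sum of its actions on $v$, $w$ and $u$. The algebra $\bar\fn$ acts only on $\chi$ and $w$, and its centre multiplies $\chi$ by imaginary multiples of $s$. Hence multiplication of $\chi$ by $s^{-1}$ is symmetric and commutes with $U(\bar\fn)$. The formula for $\mathrm{osc}(Y)$ now shows that the action of $Y$ on $w$ alone is skew-symmetric. Subtract it, and fix $\chi,w\neq0$. We conclude that $\cF\otimes V_\sigma$ is a unitarizable $\fm$-module.

Write $(\fm\cap\fp)^\C=\fp_M^++\fp_M^-$, with signs chosen so that $\fp_M^+$ acts on $\cF$ by multiplication by quadratic forms. It is irreducible under $\fl$. Let $X_a$ be an orthonormal basis of it. For a unitary $\fl$-module $U$ define a self-adjoint operator on $\fp_M^+\otimes U$ by
\[
R_U(X\otimes u)=\sum_aX_a\otimes[X,\bar X_a]u .
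\]
If $U$ lies in a unitary $\fm$-module and is killed by $\fp_M^-$, then $R_U=\mathsf m^*\mathsf m$, where $\mathsf m(X\otimes u)=Xu$. So $R_U$ has non-negative eigenvalues.

Take $U=\cF_1\otimes V^0$, where $\cF_1$ is the space of linear forms and $V^0\subset V_\sigma$ is the kernel of $\fp_M^-$. Then $R_U=R_{\cF_1}+R_{V^0}$. Since $V_\sigma$ is unitary for the compact form of $\fm$, we have $R_{V^0}\le0$. Since $\sigma$ is not unitary, $R_{V^0}\ne0$. Its partial trace over $V^0$ is therefore a negative scalar on $\fp_M^+$. If $R_{\cF_1}$ has a kernel, the compression of $R_U$ to $\ker R_{\cF_1}\otimes V^0$ has negative trace, a contradiction.

That kernel is the space of linear syzygies of the quadratic forms in $\fp_M^+$. These forms are:
\begin{itemize}
\item the products $x_iy_k$ on $\C^{p-1}\oplus\C^{q-1}$, for $\fsu(p,q)$, $p\ge3$;
\item all quadratic forms on $\C^{r-1}$, for $\fsp(r,\R)$, $r\ge3$;
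\item the $2\times2$ minors of a $2\times(n-2)$ matrix, for $\fso^*(2n)$, $n\ge5$;
\item the five $4\times4$ Pfaffians of a skew $5\times5$ matrix, for $\fe_{6(-14)}$;
\item the ten quadrics on a half-spin module of $\fso(10)$, for $\fe_{7(-25)}$.
\end{itemize}
The first two families have the obvious syzygies. In the third, expand a $3\times3$ determinant with a repeated row. In the last two, the vector $q(x)$ of quadrics has zero matrix product, respectively Clifford product, with $x$. So the kernel is non-zero in every case.
\end{proof}

\section{The cases of $\fg=\fso(n,2)$, $n$ odd, and $\fg=\fsp(r,\R)$}

We complete the proof of Theorem \ref{red}.

\subsection{$\fg=\fso(n,2)$, $n\ge5$ odd, $\la$ not integral}
If $2x\notin\Z$, the integral roots are those of $\fm$, and Step 1 gives irreducibility.

Otherwise $x-z_1\in\frac12+\Z$, and the integral system is $B_2+B_m$. The parameters with $y\ge0$ lie in the closure of the facet of a non-integral parameter with trivial $\sigma$, so they are irreducible.

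Start from $\la_+=(1,0;z)$ and $\la_-=(0,-1;z)$. Let $T$ translate off the short wall of $B_2$ and then onto the long wall. Of the two layers of $T\cM(\la_\pm)$, one has $x=y$ and vanishes. The other is $\cM(\mu)$ with $\mu=(x,-x;z)$. The layers of $T'\cM(\mu)$ are $\cM(\la_+)$ and $\cM(\la_-)$. By Lemmas \ref{adj}(2) and \ref{nohom}, $I(\mu)$ is reducible. By (T1), so is $I(\la)$ whenever $y<0$. This proves (5a).

\subsection{$\fg=\fso(n,2)$, $n\ge5$ odd, $\la$ integral}
Here a real tuple $(x,y;z)$ stands for its facet. We first show that
\begin{equation}\label{short}
\ell(x,\pm z_m;z)\le\ell(x,0;z)\qquad\text{for }x>z_m .
\end{equation}
Let $T$ separate the two entries of absolute value $z_m$ and then send the smaller one to $0$. The layer in which $z_m$ becomes $0$ vanishes, so $T\cM(x,\pm z_m;z)=\cM(x,0;z)$. The layers of $T'\cM(x,0;z)$ are $\cM(x,\pm z_m;z)$. Represent these two facets with $z_m=\frac12$. A homomorphism between the two modules then has degree one. It requires that the $\fso(n-2)$-factor $\sigma'$ of $\sigma$ occur in $\C^{n-2}\otimes\sigma'$. This fails, because the last entry of the highest weight of $\sigma'$ is $0$. Lemma \ref{adj}(2) gives \eqref{short}.

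\emph{The irreducible facets.} A block of two or three entries of equal absolute value can be moved past a single $z_k$, since the hyperplane crossed is removable.
\begin{itemize}
\item The facets with $y=0$ and $x\le z_m$ are irreducible by Lemma \ref{base}(2b). Moving the block gives all facets with $y=0$ and $x\in\cZ$.
\item By \eqref{short} and further moves, the facets with $x>|y|$ both in $\cZ$ are irreducible.
\item The facets with $x=-y\in\cZ$ can be moved to that of $\rho_M$, which is irreducible by Lemma \ref{base}(1).
\end{itemize}

\emph{The other facets.} Every regular facet has a wall on which exactly one of $x,|y|$ lies in $\cZ$. By (T1) it therefore suffices to treat the remaining singular facets. Up to $W_M$ and $s_\beta$ these are
\[
\la=(u,\eta v;z),\qquad \eta=\pm1,\quad 0<v\notin\cZ,
\]
where $u\in\cZ$, or $u=0$ and $v>z_m$, or $u=v$ and $\eta=-1$.

Suppose $v>z_1$. If $u\ne0$, the facet contains a parameter as in Lemma \ref{sph}, so it is reducible. The case $u=0$ then follows from \eqref{short}.

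Suppose $v<z_1$, and let $z_i$ be the least element of $\cZ$ above $v$. If $u=z_i$ and $\eta=1$, the hyperplane $u=v$ is removable, and crossing it leads to one of the other cases. Otherwise the wall $v=z_i$ carries a non-zero module. Let $w$ be the reflection that replaces the entries $\eta v$ and $z_i$ by $\eta z_i$ and $v$. As $z_1,\dots,z_{i-1}\to\infty$ inside the facet,
\[
\frac{d(\la)}{d(w\la)}\longrightarrow
R\cdot\frac{z_i}v\prod_{k>i}\frac{z_i^2-z_k^2}{v^2-z_k^2},
\qquad
R=\begin{cases}1,&u>z_i,\\[2pt]
\dfrac{|u-\eta v|}{|u-\eta z_i|},&u\le z_i .\end{cases}
\]
Each factor of the product exceeds $1$, and the limit exceeds $1$ in every case:
\begin{itemize}
\item If $u>z_i$, or if $u>0$ and $\eta=-1$, then $R>v/z_i$.
\item If $u=0$, then $R=v/z_i$, and the product is not empty.
\item If $\eta=1$ and $u=z_k<v$, then $R$ times the $k$-th factor is $(z_i+u)/(v+u)>1$.
\end{itemize}
By Lemma \ref{comp}, $I(\la)$ is reducible. This proves (5b).

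\subsection{$\fg=\fsp(r,\R)$, $r\ge2$}
Let first $\dim\sigma=1$. The $K$-types are the spaces $\mathcal H^{p,q}$ of spherical harmonics on $\C^r$ with $(-1)^{p+q}=\epsilon$. With $t=p+q$ we find
\[
\Omega(\mathcal H^{p,q})=\tfrac14t^2+\tfrac12(r-1)t+\mathrm{const}.
\]
The functions $\omega_X$ are the real parts of holomorphic quadratic forms. Multiplication by these forms links $(p,q)$ to $(p+2,q)$, $(p+1,q-1)$ and $(p,q-2)$, whenever the indices are non-negative. Hence
\[
C(\sigma)=\{0\}\cup\{r+t:\ t\in\N,\ (-1)^t=\epsilon\}.
\]
By Corollary \ref{first}, (6) holds when $\dim\sigma=1$.

A facet with $\nu\notin\Z$, $\nu=0$, $\nu\in\cZ$ or $\nu>z_1$ contains a parameter with $\dim\sigma=1$, so (6) holds there by (T1). There remain the integers $\nu$ with $z_{i+1}<\nu<z_i$, where $z_r=0$. Let $w$ exchange $\nu$ and $z_i$, and give $w\la$ the sign for which both modules have the same translate at $\nu=z_i$. Then $d(w\la)$ vanishes on the wall $\nu=z_{i+1}$, while $d(\la)$ does not. By Lemma \ref{comp}, $I(\la)$ is reducible. This completes the proof of Theorem \ref{red}. \qed

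\end{document}
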